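\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm, amsfonts}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{cons}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\def\AA{\mathbb{A}}
\def\CC{\mathbb{C}}
\def\GG{\mathbb{G}}
\def\RR{\mathbb{R}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\calA{\mathcal{A}}
\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calN{\mathcal{N}}
\def\calO{\mathcal{O}}
\def\calT{\mathcal{T}}
\def\frH{\mathfrak{H}}
\def\one{\mathbf{1}}

\DeclareMathOperator{\Add}{Add}
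\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MF}{MF}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Mirror symmetry for toric honeycombs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an arboreal honeycomb in $\RR^n$ for every quasi-symmetric configuration of lattice points, and we prove that its combinatorial Fukaya category is the category of equivariant matrix factorizations of the associated toric Calabi-Yau Landau-Ginzburg model. The case of a simplex is the theorem of Gammage and Nadler. The equivalence is $\ZZ$-graded and holds over any commutative ring, for any triangulation. For an arbitrary lattice polytope, we compute the category of a thickened honeycomb and show that it localizes onto each of the Landau-Ginzburg models. Conversely, a honeycomb satisfying mirror symmetry in our sense produces a toric noncommutative crepant resolution, so the main theorem cannot extend to all polytopes.
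\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Homological mirror symmetry matches the $A$-model of a hypersurface in $(\CC^\times)^n$ with the $B$-model of a toric Calabi-Yau stack carrying a superpotential. Fix distinct points $v_1,\ldots,v_N\in\ZZ^n$ whose convex hull $\Delta$, the Newton polytope, has dimension $n\geq1$. A triangulation $\calT$ of $\Delta$ with vertices among the $v_i$ determines the Landau-Ginzburg model
$$
X_\calT=[U_\calT/G],\qquad W=z_1\cdots z_N.
$$
Here $U_\calT\subset\AA^N$ is the set of points whose vanishing coordinates form a simplex of $\calT$, and $G$ has character group $\ZZ^N/M$, where $M$ is the lattice of vectors $(m(v_1),\ldots,m(v_N))$ for $m$ an integral affine function.

For the standard simplex, the hypersurface is the pair of pants. Gammage and Nadler \cite{GN} model its universal abelian cover by the honeycomb of walls in the permutohedral tiling of $\RR^n$. Their main theorem identifies the global sections of a cosheaf of type $A$ quiver categories on this honeycomb with the torus-equivariant matrix factorizations of $z_1\cdots z_{n+1}$, compatibly with the affine Weyl group. They propose this as the first step toward a higher-dimensional theory of ribbon graphs and dimer models.

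In this paper we extend their theorem from simplices to all configurations which are quasi-symmetric in the sense of \v{S}penko and Van den Bergh \cite{SV}. We also prove a weaker statement for every polytope, and we show that the strong statement fails for some.

Mirror symmetry for the wrapped Fukaya categories themselves is known. Lekili and Polishchuk \cite{LP} treat pairs of pants, with integer coefficients and gradings, and Gammage and Shende \cite{GS} treat every Newton polytope, using skeleta which are in general not arboreal. Huang and Zhou \cite{HZ} give skeleta mirror to the coherent sheaves on quasi-symmetric quotients. What we add is a presentation of the Landau-Ginzburg category by a tiling, with only type $A$ gluing data. For $n=2$, such presentations come from Bocklandt's theorem \cite{Bo} on consistent dimer models, which requires no quasi-symmetry. Higher-dimensional analogues of dimer models have been proposed in \cite{FU,CQ,KW} and, for $N=n+2$, in \cite{T}. To our knowledge, the honeycomb of \cite{GN} and its quotients were the only tilings with $n\geq3$ whose combinatorial Fukaya categories had been matched with a mirror.

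\subsection{Combinatorics}

Let $\one=(1,\ldots,1)$. The space $V=\RR^N/\RR\one$ has a triangulation $\calN(\ZZ^N)$ by alcoves, dual to its tiling by permutohedra. The simplices are the chains in $\ZZ^N$ which are stable under translation by $\pm\one$, so the vertices of each simplex are cyclically ordered.

\begin{defn}
A \emph{honeycomb complex} for $v_1,\ldots,v_N$ is an $M$-invariant subcomplex $Y\subset\calN(\ZZ^N)$ which has finitely many orbits of simplices and is PL homeomorphic to $\RR^n$. Its \emph{honeycomb} $\frH_Y$ is the $(n-1)$-skeleton of the dual cell decomposition.
\end{defn}

Along the cell dual to an $m$-simplex, $\frH_Y$ is the product of $\RR^{n-m}$ with the arboreal singularity $\Cone(\mathrm{sk}_{m-2}\Delta^m)$ of type $A_m$. We place the category of perfect modules over the $A_m$ quiver there and glue by means of the cyclic orders. The resulting colimit $Q(Y)$ is the \emph{wrapped combinatorial Fukaya category} of $\frH_Y$.

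Let $\beta_i$ be the image of the basis vector $e_i$ in $\RR^N/M_\RR$. The configuration is \emph{quasi-symmetric} if the $\beta_i$ on each line through the origin sum to zero. This is automatic for $N\leq n+2$. It also holds for Lawrence configurations, where the $\beta_i$ come in opposite pairs and $N-n$ is unbounded.

\begin{prop}[Proposition \ref{prop:honeycomb} below]
If the configuration is quasi-symmetric, each generic $\theta\in\RR^N/M_\RR$ determines an explicit honeycomb complex $Y_\theta$.
\end{prop}

\subsection{Mirror symmetry}

For $P\subset\ZZ^N$ stable under $\pm\one$, let $\MF(P)$ be the category of $\ZZ^N$-graded matrix factorizations of $W$ whose generators have weights in $P$. If $P$ is the set of vertices of $Y$, there is a natural functor
$$
\Phi:Q(Y)\longrightarrow\MF(P).
$$
It takes the skyscraper at the facet between the cells $u$ and $u+\sum_{i\in S}e_i$ to the factorization of $W$ into $\prod_{i\in S}z_i$ and $\prod_{i\notin S}z_i$. Write $\TT$ for the dense torus of $X_\calT$.

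\begin{theorem}[Theorem \ref{thm:main} below]
Suppose the configuration is quasi-symmetric, and let $P_\theta$ be the set of vertices of $Y_\theta$. Over any commutative ring and for any triangulation $\calT$, there are equivalences of $\ZZ$-graded dg categories
$$
Q(Y_\theta)\xrightarrow{\ \sim\ }\MF(P_\theta)\xrightarrow{\ \sim\ }\MF(X_\calT,W)^\TT.
$$
\end{theorem}

The honeycomb and the first equivalence are the new content. The second equivalence is a version for matrix factorizations of the magic window theorem of Halpern-Leistner and Sam \cite{HLS}, and we prove it by the Koszul method of \cite{SV,HLS}.

On the way we compute the cosheaf of \cite{GN} on many open subsets of the permutohedral honeycomb. The full subcomplex $\calN(P)\subset\calN(\ZZ^N)$ is dual to the part of that honeycomb interior to the union of the permutohedra indexed by $P$.

\begin{theorem}[Theorems \ref{thm:window} and \ref{thm:toric} below]
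Let $P$ be the set of lattice points in a convex set which is thick in the sense of Definition \ref{def:thick}. Then $\Phi:Q(\calN(P))\to\MF(P)$ is an equivalence. For any configuration, the set $M_\RR+[0,1]^N$ is thick, and every $\MF(X_\calT,W)^\TT$ is a localization of the resulting category.
\end{theorem}

The proof removes cells from a honeycomb one at a time. The same operation shows that $\Phi$ is an equivalence for every periodic poset with joins (Theorem \ref{thm:lattice}). This includes the theorem of \cite{GN}, which we therefore do not assume.

\subsection{Crepant resolutions}

One would like the main theorem for every polytope, but there is an obstruction.

\begin{theorem}[Theorem \ref{thm:converse} and Corollary \ref{cor:nogo} below]
Let the $v_i$ be the vertices of $\Delta$, and work over $\CC$. If $\Phi$ is fully faithful for some honeycomb complex, then the affine toric variety of the cone over $\Delta$ has a toric noncommutative crepant resolution. Consequently there is a $3$-dimensional polytope with no such honeycomb complex.
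\end{theorem}

Two questions remain open here. We do not know whether every toric noncommutative crepant resolution comes from a honeycomb. Also, our $A$-model is combinatorial: we do not prove that $\frH_{Y_\theta}$ is a Lagrangian skeleton of the covered hypersurface.

\subsection{Notation and conventions}

The coefficient ring $k$ is any nonzero commutative ring. We consider $k$-linear dg categories up to Morita equivalence, and colimits are homotopy colimits. Generation allows shifts, cones and summands, and a \emph{localization} is an idempotent-completed Verdier quotient. Modules over a colimit form the limit of the module categories along restriction. In a filtered colimit, every object comes from some term, and morphism complexes are filtered colimits.

We identify a poset with its order complex. We write $(x,y)$ for an open interval, and $L_{<s}$, $L_{\geq s}$ and so on for the full subcomplexes of $L$ on the indicated vertices. The following symbols recur.

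\medskip
\begin{tabular}{l|l}
\hline
$[N]$, $\one_S$ & $\{1,\ldots,N\}$, and $\sum_{i\in S}e_i$ for $S\subset[N]$\\
$\psi_A(u)$ & $\sum_{i\in A,\,j\notin A}(u_i-u_j)$, for $A\subset[N]$\\
$\lambda^+,\lambda^-,\lambda^0$ & Indices where $\lambda\in\RR^N$ is positive, negative, zero\\
$\calN(P)$ & Nerve of a periodic poset\\
$\delta(u,u')$ & Rank-one factorization\\
$\chi_x$ & Complex of generators of weight $x$\\
$C(x,I)$ & Koszul factorization\\
\hline
\end{tabular}

\section{Combinatorial $A$-model}

\subsection{Periodic posets}

The posets below are the covering posets of Igusa and Todorov \cite{IT}. In the lattice case, their nerves appear in Bessis's work on Garside categories \cite{Be}.

\begin{defn}
A \emph{periodic poset} is a nonempty poset $P$ with an automorphism $\tau$ such that $x<\tau x$ for all $x$, and such that any $x,y$ satisfy $x\leq\tau^ay$ for some $a$. A \emph{simplex} is a nonempty totally ordered union of finitely many $\tau$-orbits. The simplices form a simplicial complex $\calN(P)$ with vertex set $P/\tau$.
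\end{defn}

We name a vertex by any element of its orbit. An orbit adjacent to $x$ has exactly one element in $(x,\tau x)$, so the link of $x$ is the order complex of this interval. For a subcomplex $L$ of the link, $x*L$ denotes the cone.

Our main example is $\ZZ^N$ with the coordinatewise order and $\tau u=u+\one$. Consecutive elements of a simplex differ by vectors $\one_S$. We call the sets $S$ its \emph{steps}; the steps in one period partition $[N]$. The realization of $\calN(\ZZ^N)$ is $V$, with $u\in\RR^N$ lying in the interior of the simplex
$$
\sigma(u)=\{\lfloor u+s\one\rfloor\mid s\in\RR\}.
$$

\subsection{Honeycombs}\label{sec:honeycomb}

Suppose the configuration is quasi-symmetric. Number the lines containing a nonzero $\beta_i$ by $l=1,\ldots,d$. On each choose a vector $\ell_l$ such that the nonzero $\beta_i$ on it are $c_i\ell_l$ with $c_i\in\ZZ$. Let $A_l$ and $B_l$ be the sets of these $i$ with $c_i>0$ and $c_i<0$, and put
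$$
b_l(u)=\sum_{i\in A_l\cup B_l}c_iu_i,\qquad \eta_l=b_l(\one_{A_l})=-b_l(\one_{B_l})>0.
$$
The sets $A_1,B_1,\ldots,A_d,B_d$ are disjoint, and $b_l(\one)=0$. The projection $\RR^N\to\RR^N/M_\RR$ is $\varpi\circ b$, where $b=(b_1,\ldots,b_d)$ and $\varpi(t)=\sum t_l\ell_l$.

Call $\theta$ \emph{generic} if it lies in no translate, by an element of $\sum\ZZ\ell_l$, of a proper subspace spanned by some of the $\ell_l$. Fix such a $\theta$ and let $\Theta=\varpi^{-1}(\theta)\subset\RR^d$. Then
\begin{equation}\label{eq:generic}
\{\ell_l\mid t_l\notin\ZZ\}\text{ spans }\RR^N/M_\RR\text{ for every }t\in\Theta.
\end{equation}

For a simplex $\sigma$, let $\sigma^l$ be the refinement which inserts $u+\one_{S\setminus A_l}$ between consecutive elements $u$ and $u+\one_S$. This point minimizes $b_l$ among the lattice points between them. Set
$$
\mu_l^+(\sigma)=\min_\sigma b_l,\qquad\mu_l^-(\sigma)=\min_{\sigma^l}b_l,\qquad\Pi(\sigma)=\prod_l[\mu_l^-(\sigma),\mu_l^+(\sigma)].
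$$
The box $\Pi(\sigma)$ can only grow when we pass to a face. For a vertex it is $\Pi(u)=\prod_l[b_l(u)-\eta_l,b_l(u)]$.

\begin{cons}
For $t\in\RR^d$, let $Y_t=\{\sigma\mid t\in\Pi(\sigma)\}$. This is a subcomplex with vertices
$$
P_t=\{u\in\ZZ^N\mid t_l\leq b_l(u)\leq t_l+\eta_l\text{ for all }l\}.
$$
Define $Y_\theta=\bigcup_{t\in\Theta}Y_t$ and $P_\theta=\bigcup_{t\in\Theta}P_t$.
\end{cons}

The set $P_\theta$ consists of the lattice points over the zonotope $\theta+\sum_l[0,\eta_l]\ell_l$, which is the window of \cite{SV}. The use of the generic slice $\Theta$ is modeled on de Bruijn's construction of rhombus tilings \cite{dB}.

\begin{prop}\label{prop:honeycomb}
A linear projection $V\to\RR^n$ maps $Y_\theta$ homeomorphically onto $\RR^n$, and $Y_\theta$ is a honeycomb complex.
\end{prop}

\begin{proof}
Translation by $m\in M$ moves $\Pi(\sigma)$ by $b(m)\in\ker\varpi$, so it preserves $Y_\theta$. There are finitely many orbits because $P_\theta$ is at bounded distance from $M_\RR$.

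Embed $F=(\ker\varpi)^\perp\subset\RR^d$ in $V$ by $s\mapsto\sum s_l\one_{A_l}$. If this vector lies in $M_\RR$, then $(\eta_ls_l)_l\in\ker\varpi$, so $\sum\eta_ls_l^2=0$. Since $\dim F=N-n-1$, the subspace $F$ is complementary to $M_\RR/\RR\one$. Hence $Y_\theta\to V/F\cong\RR^n$ is proper, and it suffices to prove that it is bijective.

Fix $u\in\RR^N$ and write $\sigma_s=\sigma(u+\sum s_l\one_{A_l})$ for $s\in\RR^d$. The integer $\mu_l^+(\sigma_s)$ depends only on $s_l$. It is nondecreasing, and it grows by $\eta_l$ when $s_l$ grows by $1$. A small decrease of $s_l$ replaces $\sigma_s$ by $\sigma_s^l$, while a small increase inserts points which do not lower the minimum. Thus $\Pi(\sigma_s)$ is the subdifferential at $s$ of a convex function $\phi(s)=\sum\phi_l(s_l)$ of quadratic growth.

Choose $t^0\in\Theta$. At a minimum $s$ of $\phi-\langle t^0,-\rangle$ on $F$, the subdifferential meets $t^0+F^\perp=\Theta$, so $\sigma_s\in Y_\theta$. This proves surjectivity.

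Now let $s,s'\in F$, with $t\in\Pi(\sigma_s)\cap\Theta$ and $t'\in\Pi(\sigma_{s'})\cap\Theta$. The sum $\sum(t_l-t'_l)(s_l-s'_l)$ is zero and its terms are nonnegative. If $s_l\neq s'_l$, then $t_l=t'_l$ is the slope of $\phi_l$ between $s_l$ and $s'_l$, hence an integer. But $s_l-s'_l=\xi(\ell_l)$ for a linear functional $\xi$, which must vanish by \eqref{eq:generic}. So $s=s'$.
\end{proof}

\begin{example}
For a simplex, $d=0$ and $Y_\theta=\calN(\ZZ^{n+1})$, whose honeycomb is that of \cite{GN}. For the unit square, $(c_i)=(1,1,-1,-1)$, and $Y_\theta$ is a square grid with one diagonal in each square. For the bipyramid with vertices $e_1$, $e_2$, $-e_1-e_2$, $\pm e_3$, we have $(c_i)=(2,2,2,-3,-3)$ and obtain a honeycomb in $\RR^3$ with six cells per period.
\end{example}

\subsection{Local categories}

Following Dyckerhoff and Kapranov \cite{DK}, we model the quiver categories by matrix factorizations; see also \cite{IT}. We include the calculations we need.

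Let $P$ be a periodic poset. The objects of $\Add(P)$ are finite sums of symbols $H\otimes u$, with $u\in P$ and $H$ a finitely generated projective $k$-module. Maps $H\otimes u\to H'\otimes u'$ are maps $H\to H'$ if $u\leq u'$, and zero otherwise. The relations $u<\tau u$ define a natural transformation $w:\id\to\tau$.

\begin{defn}
A \emph{factorization} is a sequence $d^j:E^j\to E^{j+1}$ in $\Add(P)$ with $E^{j+2}=\tau E^j$, $d^{j+2}=\tau d^j$ and $d^{j+1}d^j=w$. A morphism of degree $m$ is a $\tau$-periodic family $\varphi^j:E^j\to E'^{j+m}$, with differential $d\varphi-(-1)^m\varphi d$. We write $\MF(P)$ for the idempotent completion of this dg category.
\end{defn}

The construction is functorial for monotone maps commuting with $\tau$, and inclusions of subposets give fully faithful functors. Transposition identifies $\MF(P)^{op}$ with $\MF(P^{op})$. For $u\leq u'\leq\tau u$, let $\delta(u,u')$ be the factorization
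$$
\cdots\to u\to u'\to\tau u\to\cdots
$$
with $u'$ in degree $0$. It is contractible if $u'=u$ or $u'=\tau u$.

The \emph{weights} of $E$ are the elements of $P$ occurring in its terms. The multiplicity modules of a fixed $x$ in the $E^j$ form a bounded complex $\chi_xE$, and this defines a functor $\chi_x:\MF(P)\to\Perf k$.

\begin{lemma}\label{lem:cancel}
If $\chi_xE$ is acyclic, then $E$ is homotopy equivalent to a factorization whose weights are weights of $E$ outside the orbit of $x$.
\end{lemma}

\begin{proof}
The differential onto the top term $H$ of $\chi_xE$ splits, so some $d^j$ has an invertible block $H\otimes x\to H\otimes x$. Row and column operations make $d^j$ block diagonal, and the equation $d^2=w$ then makes $d^{j+1}$ block diagonal. This splits off a shift of $H\otimes\delta(x,x)$. Repeat.
\end{proof}

Let $C_0$ be a bounded complex in $\Add(P)$ with $C_0^0=x$, whose other summands have negative degree and weight in $(\tau^{-1}x,x)$. Suppose given maps $h:C_0^i\to\tau C_0^{i-1}$ with $h^2=0$ and $dh+hd=w$. Then $C^j=\bigoplus_a\tau^aC_0^{j-2a}$, with the map $d+h$, is a factorization and $\chi_xC=k$. We call $C$ \emph{elementary with top $x$}, and we put
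$$
\supp C=\{u\in P\mid\Hom(u,C_0)\text{ is not acyclic}\}.
$$
For example, if $\tau^{-1}x<s<x$, then $\delta(s,x)$ is elementary with support $\{u\mid u\leq x,\ u\not\leq s\}$.

\begin{lemma}\label{lem:trade}
Let $C$ be elementary with top $x$, and suppose that $E$ has no weight in $\supp C\setminus\{x\}$. Then $\chi_x:\Hom(E,C)\to(\chi_xE)^\vee$ is a quasi-isomorphism. Moreover, there is an exact triangle
$$
E'\to E\to\chi_xE\otimes C
$$
in which the weights of $E'$ are weights of $E$ or $C$ outside the orbit of $x$.
\end{lemma}

\begin{proof}
We have $\Hom^m(E,C)=\bigoplus_j\Hom(E^j,C_0^{j+m})$, a finite sum. The differential of $C_0$ preserves $j$, and the other terms of the differential lower $j$. In the associated graded complex, a summand $H\otimes u$ of $E^j$ contributes $H^\vee\otimes\Hom(u,C_0)$. This is $H^\vee$ if $u=x$ and is acyclic otherwise, which proves the first claim. It follows that some closed map $E\to\chi_xE\otimes C$ is a quasi-isomorphism on $\chi_x$. Apply Lemma \ref{lem:cancel} to its fiber.
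\end{proof}

Write $P\setminus x$ for the complement of the orbit of $x$. We call $x^-$ a \emph{predecessor} of $x$ if it is the greatest element of $P_{<x}$ and lies in $P\setminus x$. Sending $\tau^ax$ to $\tau^ax^-$ then defines a monotone retraction $\rho:P\to P\setminus x$.

\begin{lemma}\label{lem:pred}
If $x$ has a predecessor, then $\rho:\Hom(E,E')\to\Hom(E,\rho E')$ is an isomorphism for $E\in\MF(P\setminus x)$ and $E'\in\MF(P)$. The category $\MF(P)$ is generated by $\MF(P\setminus x)$ and $\delta(x^-,x)$.
\end{lemma}

\begin{proof}
For $u\in P\setminus x$, we have $u\leq u'$ if and only if $u\leq\rho u'$. The second claim follows from Lemma \ref{lem:trade}, since $\delta(x^-,x)$ has support $\{x\}$.
\end{proof}

\begin{lemma}\label{lem:local}
Let $L=(x,\tau x)$. The assignment $s\mapsto\delta(x,s)$ defines a fully faithful functor $\Perf k[L]\to\MF(P)$. It is an equivalence if $P$ is a simplex.
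\end{lemma}

\begin{proof}
The complex $\Hom(\delta(x,s),\delta(x,s'))$ vanishes in negative degrees and is $k^2$ in positive degrees. In degree $0$ it is $k^2$ if $s\leq s'$, and one coordinate line otherwise. The differential in degree $m$ is $(a,a')\mapsto(a-(-1)^ma',\,a'-(-1)^ma)$. So the cohomology is $k\cdot(1,1)$ in degree $0$ if $s\leq s'$, and zero otherwise.

If $P$ is a simplex, apply Lemma \ref{lem:pred} to the elements of $L$ in increasing order. What remains is a single orbit. There every factorization is contractible, as one sees by differentiating $d^2=w$ with respect to $w$.
\end{proof}

Thus $\MF(\sigma)$ is the category of perfect $A_m$-modules when $\sigma$ is an $m$-simplex. For $u<u'<u''<\tau u$, cancelling $u$ from a cone as in Lemma \ref{lem:cancel} gives an exact triangle
\begin{equation}\label{eq:triangle}
\delta(u,u')\to\delta(u,u'')\to\delta(u',u'').
\end{equation}

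\subsection{Quantization}

\begin{defn}
For a subcomplex $Y\subset\calN(P)$, let
$$
Q(Y)=\colim_{\sigma\in Y}\MF(\sigma),
$$
and let $\Phi:Q(Y)\to\MF(P)$ be induced by the inclusions $\sigma\subset P$. We abbreviate $Q(\calN(P))$ to $Q(P)$.
\end{defn}

Vertices contribute zero, so this is a colimit over the strata of the dual honeycomb. It is generated by the objects $\delta(u,u')$ of the edges of $Y$, which are the skyscrapers at the dual facets. The functor $\Phi$ is natural in the pair $(P,Y)$, and hence equivariant for its automorphism group.

\begin{remark}
After $2$-periodization, $\sigma\mapsto\MF(\sigma)$ is the model of \cite{DK} for the cyclically symmetric quiver categories of \cite{N}. So $Q(\ZZ^{n+1})$ is a graded lift of the category $Q^{wr}_{n-1}$ of \cite{GN}. Its symmetry group $\ZZ^{n+1}\rtimes\Sigma_{n+1}$ is a central extension, by the powers of $\tau$, of the affine Weyl group used there.
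\end{remark}

\begin{lemma}\label{lem:descent}
Let $Y_i\subset Y$ be subcomplexes depending monotonically on an element $i$ of a poset. If $\{i\mid\sigma\in Y_i\}$ is contractible for every $\sigma\in Y$, then $\colim_iQ(Y_i)\cong Q(Y)$.
\end{lemma}

\begin{proof}
The left side is a colimit over pairs $(i,\sigma')$ with $\sigma'\in Y_i$. The projection to $\sigma'$ is cofinal, because the pairs with $\sigma'\supset\sigma$ deformation retract onto those with $\sigma'=\sigma$.
\end{proof}

In particular, $Q$ takes a union of two subcomplexes to a pushout, and filtered unions to filtered colimits. For a subcomplex $L$ of an order complex, write $k[L]$ for the linearization of the $\infty$-category presented by the simplicial set $L$.

\begin{lemma}\label{lem:star}
For a subcomplex $L$ of $(x,\tau x)$, the objects $\delta(x,s)$ give an equivalence $\Perf k[L]\cong Q(x*L)$.
\end{lemma}

\begin{proof}
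The simplices containing $x$ are cofinal. By Lemma \ref{lem:local}, $Q(x*L)$ is therefore the colimit of $\Perf k[\alpha]$ over the possibly empty simplices $\alpha$ of $L$. The $\infty$-category presented by $L$ is the colimit of these $\alpha$, and linearization preserves colimits.
\end{proof}

Next we record the $2$-Segal property of \cite{DK}, in the form of the generalized horns of \cite{F}. Let $\partial_y\sigma$ be the face opposite to a vertex $y$.

\begin{lemma}\label{lem:horn}
Let $T$ be a set of vertices of a simplex $\sigma$. Suppose that $T$ contains distinct vertices $x,x'$ such that each of the two cyclic arcs between them contains a vertex outside $T$. Then $Q(\bigcup_{y\in T}\partial_y\sigma)\cong\MF(\sigma)$.
\end{lemma}

\begin{proof}
First let $T=\{x,x'\}$. Apply Lemma \ref{lem:local} at the vertex preceding $x$. The other vertices form a chain $x<\alpha<x'<\gamma$, where $\alpha$ and $\gamma$ are chains and $\alpha\neq\emptyset$. The chains $x\alpha\gamma$ and $x\alpha x'\gamma$ are obtained from $\alpha\gamma$ and $\alpha x'\gamma$ by freely adjoining an arrow $x\to\min\alpha$. So these four chains form a pushout square, as required.

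Adding a further vertex $y$ to $T$ attaches $\partial_y\sigma$ along a horn of the same kind. By induction on $|T|$, this does not change $Q$.
\end{proof}

\subsection{Removing a cell}

Call a retraction $\rho$ of a functor $j$ \emph{adjoint} if it induces equivalences $\Hom(jE,E')\cong\Hom(E,\rho E')$.

\begin{lemma}\label{lem:pushout}
Let $j':\calC\to\calD$ be the pushout of a fully faithful functor $j:\calA\to\calB$ along $\varphi:\calA\to\calC$. Then $j'$ is fully faithful and $\calD/\calC\cong\calB/\calA$. An adjoint retraction $\rho$ of $j$ induces an adjoint retraction $\rho'$ of $j'$.
\end{lemma}

\begin{proof}
A covariant $\calD$-module is a pair of modules $(G,G')$ with $\varphi^*G\cong j^*G'$. The left adjoint of $j'^*$ is $G\mapsto(G,j_!\varphi^*G)$, and its unit is invertible. The claim about quotients is the pasting law for pushouts. Finally, $\rho$ is adjoint exactly when the canonical map $j_!\to\rho^*$ is invertible, and $\rho'^*G=(G,\rho^*\varphi^*G)$.
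\end{proof}

\begin{defn}
An element $x\in P$ is \emph{removable} if $L=(x,\tau x)$ is finite and has an element $c$ with the following property: for every $s\in L$ incomparable with $c$, the posets $L_{<s}$ and $L_{>s}\cap L_{>c}$ are contractible.
\end{defn}

\begin{prop}\label{prop:remove}
If $x$ is removable, then $Q(P\setminus x)\to Q(P)$ is fully faithful, and its image is the kernel of $\chi_x\Phi$. If $x$ has a predecessor and a finite link, then $x$ is removable and $\rho$ induces an adjoint retraction of this functor.
\end{prop}

\begin{proof}
Let $L^0$ be the set of elements of $L$ comparable with $c$. List the others as $s_1,\ldots,s_m$, smaller elements first. Put $L^i=L^0\cup\{s_1,\ldots,s_i\}$ and $Y^i=\calN(P\setminus x)\cup(x*L^i)$, so that $Y^m=\calN(P)$.

We claim that $Q(Y^{i-1})\cong Q(Y^i)$. Let $s=s_i$. The elements of $L^{i-1}$ below and above $s$ form the contractible posets $D=L_{<s}$ and $U=L_{>s}\cap L_{>c}$. The complex $Y^i$ is obtained by attaching $x*D*s*U$ along $(x*D*U)\cup(D*s*U)$. Cover these two complexes by their intersections with the simplices $x*\alpha*s*\gamma$, for nonempty chains $\alpha\subset D$ and $\gamma\subset U$. Lemma \ref{lem:descent} applies to both covers: the nonempty chains of $D$ containing a given chain either have a least member or form the subdivision of $D$, and likewise for $U$. On each member of the cover we have an equivalence, by Lemma \ref{lem:horn} with $T=\{x,s\}$. This proves the claim.

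It remains to attach $x*L^0$ along $L^0$. Both are cones with apex $c$. If $J=L_{>c}\cup\tau L_{<c}\subset(c,\tau c)$, then $L^0=c*J$ and $x*L^0=c*(J\cup\{\tau x\})$. By Lemma \ref{lem:star}, our functor is a pushout of
$$
\Perf k[J]\longrightarrow\Perf k[J\cup\{\tau x\}].
$$
This is fully faithful. A module vanishing on $J$ is the same as its value at $\tau x$, so the quotient is $\Perf k$, with $\delta(c,\tau x)$ mapping to $k$. By Lemma \ref{lem:pushout}, the same holds for $Q(P\setminus x)\to Q(P)$. The functor $\chi_x\Phi$ factors through this quotient and sends its generator to a shift of $k$. Hence its kernel is $Q(P\setminus x)$.

If $x$ has a predecessor, take $c=\tau x^-$, the greatest element of $L$. Then $\rho$ retracts $x*L$ onto $L$. The categories of these two cones embed in $\MF(P)$ by Lemma \ref{lem:local}, so the retraction is adjoint by Lemma \ref{lem:pred}. Apply Lemma \ref{lem:pushout} again.
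\end{proof}

\section{Mirror symmetry}

\subsection{Posets with joins}

\begin{theorem}\label{thm:lattice}
If any two elements of a periodic poset $P$ have a least upper bound, then $\Phi:Q(P)\to\MF(P)$ is an equivalence.
\end{theorem}

\begin{proof}
Given $u_1,\ldots,u_m$, choose $a>0$ with $u_i\leq\tau^au_j$ for all $i,j$. In a join of elements $\tau^{a_i}u_i$, we may omit the terms with $a_i\leq\max_ja_j-a$. So finitely many orbits generate finitely many orbits under joins. Both sides of $\Phi$ commute with filtered unions, and we may assume that $P/\tau$ is finite.

We claim that if $\sigma\subsetneq P$ is a simplex, then some $x\notin\sigma$ has a predecessor. Choose $y\notin\sigma$, let $u$ be the greatest element of $\sigma$ below $y$, and let $x$ be minimal in the finite nonempty set $P_{\leq y}\setminus P_{\leq u}$. Then $x\notin\sigma$. Also $P_{<x}=P_{\leq x}\cap P_{\leq u}$ is closed under joins, so it has a greatest element $x^-$. If $x^-$ were $\tau^{-1}x$, the greatest element $s<x$ of $\sigma$ would satisfy $\tau s<x$, which is absurd. This proves the claim. Note that $P\setminus x$ is again closed under joins.

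Now induct on the number of orbits. If $P$ is a simplex there is nothing to prove. Otherwise, let $E$ be the skyscraper of an edge $\sigma$, and choose $x\notin\sigma$ as above. By Proposition \ref{prop:remove} and Lemma \ref{lem:pred}, the map induced by $\Phi$ on $\Hom(E,E')$ is identified with the one induced on $\Hom(E,\rho E')$ for the poset $P\setminus x$. This is an equivalence by induction. Skyscrapers generate, so $\Phi$ is fully faithful. It is essentially surjective by induction and the second part of Lemma \ref{lem:pred}.
\end{proof}

Besides $\ZZ^N$, the theorem applies to the lattices in a finite-dimensional vector space over a discretely valued field, whose nerve is a Bruhat-Tits building.

\subsection{Windows}

\begin{defn}\label{def:thick}
Let $K\subset\RR^N$ be a nonempty convex set which is invariant under a rational subspace containing $\one$ and compact modulo that subspace. We call $K$ \emph{thick} if, whenever $q$ maximizes a functional $\langle\lambda,-\rangle$ on $K$, we have $q-\one_S\in K$ for all $S\subset\lambda^+$, and $q+\one_S\in K$ for all $S\subset\lambda^-$.
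\end{defn}

\begin{example}\label{ex:thick}
The set $M_\RR+[0,1]^N$ is thick, because at a maximum the coordinates in the cube equal $1$ on $\lambda^+$ and $0$ on $\lambda^-$.

The sets $P_t$ and $P_\theta$ of Section \ref{sec:honeycomb} consist of the lattice points in $K=b^{-1}(C+\prod[0,\eta_l])$, for $C=\{t\}$ and $C=\Theta$. These $K$ are thick as well. A functional bounded on $K$ has the form $\sum\nu_lb_l$. If $\nu_l>0$, then at a maximum the $l$th coordinate in the box is $\eta_l$, and the permitted moves lower it by at most $\eta_l$. The case $\nu_l<0$ is symmetric, and for $\nu_l=0$ the coordinate does not move.
\end{example}

Fix a thick $K$ and let $P=K\cap\ZZ^N$. For $x\in\ZZ^N$, let $\lambda(x)$ be the vector to $x$ from the nearest point of $K$. Define $\tau$-invariant functions
$$
f(x)=|\lambda(x)|,\qquad g(x)=\psi_{\lambda(x)^0}(x).
$$
The function $f$ takes finitely many values in each bounded interval. Write $P^{<r}$ and $P^{\leq r}$ for its sublevel sets. Since $\lambda(x)\perp\one$, both $\lambda(x)^+$ and $\lambda(x)^-$ are nonempty for $x\notin P$.

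\begin{lemma}\label{lem:distance}
Let $x\notin P$ and $\lambda=\lambda(x)$.
\begin{enumerate}
\item We have $f(x-\one_S)<f(x)$ for nonempty $S\subset\lambda^+$, and $f(x+\one_S)<f(x)$ for nonempty $S\subset\lambda^-$.
\item If $f(u)\leq f(x)$, then $\langle\lambda,u-x\rangle\leq0$, with equality only if $\lambda(u)=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $q=x-\lambda$ maximizes $\langle\lambda,-\rangle$ on $K$. In (1), the point $q\mp\one_S\in K$ differs from $x\mp\one_S$ by $\lambda$. It is not the nearest point, since it does not maximize $\langle\lambda,-\rangle$. For (2), we have $u-\lambda(u)\in K$, so $\langle\lambda,u-x\rangle\leq\langle\lambda,\lambda(u)\rangle-|\lambda|^2$. Apply the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:shell}
Let $r>0$, and let $x_1,\ldots,x_m$ represent distinct orbits with $f(x_i)=r$ and $g(x_1)\geq\cdots\geq g(x_m)$. Then $x=x_m$ is removable in the union of $P^{<r}$ with these orbits.
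\end{lemma}

\begin{proof}
Let $\lambda=\lambda(x)$. Identify the link $L$ with a set of proper nonempty subsets of $[N]$, via $S\mapsto x+\one_S$. Each $S\in L$ has $\langle\lambda,\one_S\rangle\leq0$. Put $c=\lambda^-\cup\lambda^0$. By Lemma \ref{lem:distance}(1), $L$ contains all nonempty subsets of $\lambda^-$ and all proper subsets of $[N]$ containing $c$.

No $S\in L$ contains $\lambda^+$. Otherwise $\langle\lambda,\one_S\rangle\geq0$, so equality holds and $[N]\setminus S\subset\lambda^0$. Then $u=x+\one_S$ has $\lambda(u)=\lambda$ and $g(u)<g(x)$, contrary to the ordering.

Let $S\in L$ be incomparable with $c$. We have just seen that $S\cup c\in L$, so $L_{>S}\cap L_{>c}$ has a least element. Since $S$ meets $\lambda^+$, the set $S^-=S\cap\lambda^-$ is nonempty. Let $L'\subset L_{<S}$ consist of the sets meeting $\lambda^-$. It is contracted by
$$
T\ \supset\ T\cap\lambda^-\ \subset\ S^-.
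$$
Any other $S'\in L_{<S}$ lies in $\lambda^0$, so $\lambda(x+\one_{S'})=\lambda$. Lemma \ref{lem:distance}(1), applied at $x+\one_{S'}$, shows that $L'_{>S'}$ is contracted by
$$
T\ \supset\ S'\cup(T\cap\lambda^-)\ \subset\ S'\cup S^-.
$$
By Quillen's Theorem A, $L_{<S}\simeq L'$ is contractible.
\end{proof}

\begin{theorem}\label{thm:window}
If $K$ is thick and $P=K\cap\ZZ^N$, then $\Phi:Q(P)\to\MF(P)$ is an equivalence.
\end{theorem}

\begin{proof}
The set $P^{\leq r}$ is the filtered union of the posets in Lemma \ref{lem:shell}. By Proposition \ref{prop:remove}, $Q(P^{<r})$ embeds fully faithfully in the category of each, and so in $Q(P^{\leq r})$. Hence $Q(P)\to Q(\ZZ^N)$ is fully faithful. By Theorem \ref{thm:lattice}, so is $\Phi$.

Let $E\in\MF(P)$. By Theorem \ref{thm:lattice}, $E$ is the image of an object of $Q(P^{\leq r})$ for some value $r$ of $f$; take $r$ minimal. If $r>0$, then $E$ is the image of an object $E'$ defined on one of the posets of Lemma \ref{lem:shell}. All the $\chi_{x_i}$ vanish on $E$. Applying Proposition \ref{prop:remove} to $x_m,\ldots,x_1$ in turn, we find that $E'$ comes from $Q(P^{<r})$, a contradiction. So $r=0$.
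\end{proof}

\begin{example}
Convexity alone is not enough. For $P=\{u\in\ZZ^4\mid u_1+u_2=u_3+u_4\}$, the nerve is a graph, so distinct skyscrapers are orthogonal in $Q(P)$. In $\MF(P)$, multiplication by $z_1z_4$ is a nonzero map from $\delta(0,e_1+e_3)$ to one of its translates.
\end{example}

\subsection{Landau-Ginzburg $B$-model}

In this subsection the configuration and $\calT$ are arbitrary. The category $\MF(\ZZ^N)$ consists of the $\GG_m^N$-equivariant matrix factorizations of $W$ on $\AA^N$, with the shift $[2]$ equal to the twist by the weight of $W$. The set $U_\calT$ is covered by the charts $\{z_j\neq0\text{ for }j\notin I\}$, for $I$ a maximal simplex of $\calT$.

We take $\MF(X_\calT,W)^\TT$ to be the localization of $\MF(\ZZ^N)$ by the objects which are contractible on all charts. As usual, its morphism complexes are the \v{C}ech complexes of $\Hom(E,E')$ for this cover. Indeed, these are acyclic when $E$ is contractible on the charts. Moreover, the \v{C}ech resolution of $E'$ differs from $E'$ by a colimit of objects contractible on the charts, namely the tensor products of $E'$ with the dual Koszul complexes on powers of the monomials $\prod_{j\notin I}z_j$.

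For $\emptyset\neq I\subsetneq[N]$, consider the Koszul complex on $(z_i)_{i\in I}$, with terms $x-\one_S$ for $S\subset I$. For a chosen $i\in I$, the homotopy $(W/z_i)\,e_i\wedge-$ makes it an elementary factorization $C(x,I)$ with top $x$, and
\begin{equation}\label{eq:support}
\supp C(x,I)=\{u\leq x\mid u_i=x_i\text{ for all }i\in I\}.
\end{equation}
It is contractible wherever some $z_j$ with $j\in I$ is invertible. So it vanishes on $X_\calT$ if $I$ is not a simplex of $\calT$.

\begin{theorem}\label{thm:toric}
Let $K$ be thick and $M_\RR$-invariant, and let $P=K\cap\ZZ^N$. Then $\MF(P)\to\MF(X_\calT,W)^\TT$ is a localization. It is an equivalence if all differences of elements of $P$ lie in $M_\RR+(-\frac12,\frac12)^N$.
\end{theorem}

\begin{proof}
For $x\notin P$, the vector $\lambda=\lambda(x)$ is orthogonal to $M$, so it is an affine dependence among the $v_i$. The disjoint sets $\lambda^+$ and $\lambda^-$ therefore cannot both be simplices of $\calT$. Call $x$ \emph{positive} if $\lambda^+$ is not a simplex, and \emph{negative} otherwise. Put $C_x=C(x,\lambda^+)$ in the first case and $C_x=C(x+\one_{\lambda^-},\lambda^-)$ in the second. Then $C_x$ vanishes on $X_\calT$. By Lemma \ref{lem:distance}(1), its weights outside the orbit of $x$ have smaller $f$.

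Fix $r>0$, and let $P'$ be the union of $P^{<r}$ with the positive elements of level $f=r$. Let $x$ be one of the latter, and let $u\in\supp C_x$ have $f(u)\leq r$. By \eqref{eq:support}, $\langle\lambda,u-x\rangle\geq0$. By Lemma \ref{lem:distance}(2), $\lambda(u)=\lambda$ and $x-u$ is supported on $\lambda^0$. Thus $f(u)=r$, and $g(u)<g(x)$ unless $u=x$.

Lemma \ref{lem:trade} now gives $\Hom(\MF(P^{<r}),C_x)=0$. It also lets us eliminate the weights of level $r$ from any factorization on $P'$, one orbit at a time, always choosing one with least $g$. So $\MF(P')$ is generated by $\MF(P^{<r})$ and these $C_x$, and its quotient by these $C_x$ is $\MF(P^{<r})$.

The transposed argument applies to a negative $x$ of level $r$. The relevant weights are now the $u\geq x$ which agree with $x$ on $\lambda^-$. Those with $f(u)\leq r$ again have $\lambda(u)=\lambda$, so they are negative of level $r$. Hence $\Hom(C_x,\MF(P'))=0$, and $\MF(P')$ is the quotient of $\MF(P^{\leq r})$ by these $C_x$. Letting $r$ grow, we find that $\MF(P)$ maps by an equivalence to the quotient of $\MF(\ZZ^N)$ by all the $C_x$. This proves the first claim.

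For the second, it is enough to show that $\calO(\AA^N)\to R\Gamma(U_\calT,\calO)$ is a quasi-isomorphism in each weight $a=u'-u$ with $u,u'\in P$. By the nerve theorem, the \v{C}ech complex in weight $a$ computes $\widetilde H^{*-1}(\calT_{<0};k)$, where $\calT_{<0}$ is the full subcomplex on $\{i\mid a_i<0\}$. Since $\one\in M$, the hypothesis gives a real affine function $m$ with $a_i=\lfloor m(v_i)\rfloor$. So $\calT_{<0}$ is a deformation retract of the convex set $\Delta\cap\{m<0\}$. It is empty if $a\geq0$ and contractible otherwise, as required.
\end{proof}

\subsection{Main result}

We return to a quasi-symmetric configuration and a generic $\theta$. We first compute the categories of the pieces $Y_t$, and then glue them over $\Theta$.

\begin{lemma}\label{lem:piece}
For every $t\in\RR^d$, the functor $\Phi:Q(Y_t)\to\MF(P_t)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $Z_l$ be the subcomplex of $\calN(P_t)$ on which $\mu_j^-\leq t_j$ for all $j\leq l$. Then $Z_0=\calN(P_t)$ and $Z_d=Y_t$. By Theorem \ref{thm:window} and Example \ref{ex:thick}, it suffices to build $Z_{l-1}$ from $Z_l$ by filling horns as in Lemma \ref{lem:horn}.

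Write $A=A_l$, and call a simplex \emph{new} if it lies in $Z_{l-1}$ but not in $Z_l$. If $\sigma$ is new, so is $\sigma^l$. Indeed, refinement preserves $\mu_l^->t_l$, does not raise the maximum of $b_l$, and leaves unchanged the projection to the coordinates outside $A$.

Call $\sigma$ \emph{pure} if $\sigma=\sigma^l$, that is, if each step is contained in $A$ or disjoint from it. A vertex of a pure simplex is a \emph{valley} if only its outgoing step lies in $A$, and a \emph{peak} if only its incoming step does. Peaks and valleys alternate. The simplices whose refinement is $\sigma$ are those obtained from it by deleting valleys. Its remaining faces form the horn $\bigcup_{y\in T}\partial_y\sigma$, where $T$ is the set of vertices other than valleys.

A new pure simplex has at least two valleys. For if $u$ were the only one, then $u+\one_A$ would be a vertex with $b_l(u+\one_A)>t_l+\eta_l$. So Lemma \ref{lem:horn} applies to this horn, with two peaks as $x$ and $x'$.

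It remains to order the attachments. Group the new pure simplices by their dimension and their projections to $\ZZ^A$ and $\ZZ^{[N]\setminus A}$. Each group is finite, since $b_l$ is bounded on $P_t$. Well-order the groups with smaller dimensions first, and order each group by the sum of $\psi_A$ over the vertices, breaking ties arbitrarily.

Let $y\in T$ and suppose that $\partial_y\sigma$ is new. If $y$ is not a peak, then $\partial_y\sigma$ is pure of smaller dimension. If $y$ is a peak with incoming step $S$ and outgoing step $S'$, then $(\partial_y\sigma)^l$ is obtained from $\sigma$ by replacing $y$ with $y-\one_S+\one_{S'}$, so it comes earlier in the same group. By induction, the complex built before $\sigma$ consists of $Z_l$ and the new simplices whose refinements precede $\sigma$, and it meets $\sigma$ exactly in the horn.
\end{proof}

\begin{lemma}\label{lem:project}
Let $E$ be a factorization on $P_{t^0}$, let $t\neq t^0$, and let $t'=t+\epsilon(t^0-t)$ with $\epsilon>0$ sufficiently small. Then the restriction of $\Hom(-,E)$ to $\MF(P_t)$ is represented by an object of the subcategory $\MF(P_{t'})$.
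\end{lemma}

\begin{proof}
We modify $E$ for each $l$ in turn. Suppose $t^0_l<t_l$, so that all weights have $b_l<t_l+\eta_l$. If some weight has $b_l<t_l$, put $I=B_l$. Among the weights with least $b_l$, choose $x$ minimizing $\psi_{[N]\setminus I}$. By \eqref{eq:support}, we have $b_l\leq b_l(x)$ on the support of $C(x,I)$. So this support misses $P_t$ and contains no weight of $E$ other than $x$.

Replace $E$ by the object $E'$ of Lemma \ref{lem:trade}. This does not change the functor represented on $\MF(P_t)$. The weights introduced satisfy
$$
b_l(x)<b_l\leq b_l(x)+\eta_l<t_l+\eta_l,
$$
and they have the same $b_j$ as $x$ for $j\neq l$. After finitely many steps, all weights have $b_l\in[t_l,t_l+\eta_l)$.

If $t^0_l>t_l$, use $I=A_l$ and the weights with greatest $b_l$ to reach $b_l\in(t_l,t_l+\eta_l]$. If $t^0_l=t_l$, do nothing. At the end all weights lie in $P_{t'}$.
\end{proof}

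\begin{theorem}\label{thm:main}
Let the configuration be quasi-symmetric, let $\theta$ be generic, and let $\calT$ be any triangulation. Then the functors
$$
Q(Y_\theta)\xrightarrow{\ \Phi\ }\MF(P_\theta)\longrightarrow\MF(X_\calT,W)^\TT
$$
are equivalences. The first is equivariant for the stabilizer of $Y_\theta$ in $\ZZ^N\rtimes\Sigma_N$, and the second for the subgroup of it preserving $\calT$.
\end{theorem}

\begin{proof}
\emph{Full faithfulness of $\Phi$.} The hyperplanes $t_l\in\ZZ$ divide $\Theta$ into bounded faces. The complex $Y_t$ depends only on the face containing $t$, and it grows as $t$ specializes. For $\sigma\in Y_\theta$, the faces with $\sigma\in Y_t$ subdivide the convex polytope $\Pi(\sigma)\cap\Theta$. By Lemmas \ref{lem:descent} and \ref{lem:piece},
$$
Q(Y_\theta)\cong\colim_t\MF(P_t),
$$
the colimit being taken over the poset of faces.

Let $E$ be a factorization on $P_{t^0}$ with $t^0\in\Theta$, and consider the $Q(Y_\theta)$-module $h=\Hom(\Phi(-),E)$. Any contravariant module $G$ is a compatible family of modules $G_t$ over the categories $\MF(P_t)$. So $\Hom(h,G)$ is the complex of global sections of a constructible sheaf $\mathcal H$ on $\Theta$, with stalks $\mathcal H_t=\Hom(h_t,G_t)$. In particular $\mathcal H_{t^0}=G(E)$.

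By Lemma \ref{lem:project} and the Yoneda lemma, the generization map $\mathcal H_t\to\mathcal H_{t'}$ in the direction of $t^0$ is invertible. Each half-open segment $(t^0,t]$ is therefore a finite union of half-open segments on which $\mathcal H$ is constant, and its compactly supported cohomology vanishes. Let $B$ be a closed ball around $t^0$. Base change for the radial projection gives $R\Gamma_c(B\setminus\{t^0\},\mathcal H)=0$, so $R\Gamma(B,\mathcal H)\cong\mathcal H_{t^0}$. In the limit over $B$, evaluation at $\id_E$ gives $\Hom(h,G)\cong G(E)$.

As $G$ was arbitrary, the natural map $\Hom_{Q(Y_\theta)}(-,E)\to h$ is an equivalence. Such objects $E$ generate $Q(Y_\theta)$, so $\Phi$ is fully faithful.

\emph{Essential surjectivity of $\Phi$.} By Theorem \ref{thm:window}, $\MF(P_\theta)$ is generated by the $\delta(u,u')$ with $u<u'<\tau u$ in $P_\theta$. We show that these lie in the image, by induction on $\sum(u'_i-u_i)$. Choose $t'\in\Pi(u')\cap\Theta$. If $t'\in\Pi(u)$, then $u,u'\in P_{t'}$ and we are done. Otherwise, let $t$ be the last point in $\Pi(u)$ of a segment from $\Pi(u)\cap\Theta$ to $t'$. For some $l$, either
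$$
b_l(u)=t_l<t'_l\leq b_l(u')\qquad\text{or}\qquad b_l(u)=t_l+\eta_l>t'_l+\eta_l\geq b_l(u').
$$
So $u'_i>u_i$ for some $i\in A_l$ in the first case, and for some $i\in B_l$ in the second. In both cases $u$ and $u+e_i$ lie in $P_t$. Either $u+e_i=u'$, or \eqref{eq:triangle} for $u<u+e_i<u'$ completes the induction.

\emph{The second functor.} If $u\in P_t$ and $t_l\notin\ZZ$, then $t_l<b_l(u)<t_l+\eta_l$. By \eqref{eq:generic}, $P_\theta$ therefore maps into the interior of $\theta+\sum[0,\eta_l]\ell_l$. Differences of its elements map into the interior of
$$
\sum_l[-\eta_l,\eta_l]\ell_l=\sum_i[-\tfrac12,\tfrac12]\beta_i,
$$
which is the image of $(-\frac12,\frac12)^N$. So Theorem \ref{thm:toric} applies.

Equivariance follows from the naturality of both functors.
\end{proof}

\section{Crepant resolutions}

We finish by showing that the first equivalence of Theorem \ref{thm:main} constrains the polytope. In this section $k$ is a field, $Y$ is a honeycomb complex with set of vertices $P\subset\ZZ^N$, and $\Phi:Q(Y)\to\MF(P)$ is assumed to be fully faithful.

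\subsection{The brane around a cell}

Fix $x\in P$ and put $y=\tau x$. The link $L$ of this vertex in $Y$ is an $(n-1)$-sphere, which we regard as a subcomplex of $(x,y)$.

\begin{lemma}\label{lem:acyclic}
Let $u\in P$. If $u<y$ and $u\not\leq x$, then $L_{\geq u}$ has the $k$-homology of a point. If $u>x$ and $u\not\geq y$, then so does $L_{\leq u}$.
\end{lemma}

\begin{proof}
Since $\delta(s,y)\cong\delta(x,s)[1]$, Lemma \ref{lem:star} identifies $Q(x*L)$ with $\Perf k[L]$ by $s\mapsto\delta(s,y)$. The finite colimit $\calB=\colim_{s\in L}\delta(s,y)$ corresponds to the constant module $k$. By \eqref{eq:triangle}, this module vanishes on $Q(L)$. Hence its extension by zero to $Q(Y)$ is the module represented by $\calB$.

The set $D=\{u\in P\mid u\leq y,\ u\not\leq x\}$ meets each orbit once, so each edge of $Y$ has a representative $u<u'$ in $D$. We have shown that, in $Q(Y)$, the complex $\Hom(\delta(u,u'),\calB)$ is $k$ if $u'=y$ and is acyclic otherwise.

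We now compute it in $\MF(P)$. The support of $\delta(s,y)$ lies in $D$. By the filtration in the proof of Lemma \ref{lem:trade}, passing to the cokernel of $s\to y$ identifies $\Hom(\delta(u,u'),\delta(s,y))$, naturally in $s$, with the complex
$$
k_{u'\not\leq s}\longrightarrow k_{u\not\leq s}
$$
in degrees $0$ and $1$. Here a term is $k$ if its condition holds and zero otherwise. The map is onto, with kernel $k_{u\leq s}/k_{u'\leq s}$. The colimit over $L$ is thus the relative chain complex $C_*(L_{\geq u},L_{\geq u'})$.

It follows that $L_{\geq u}$ has the homology of a point when $u$ is adjacent to $y$, and that its homology is constant along edges avoiding $y$. Since $Y$ is connected, this proves the first claim. The second follows by transposition.
\end{proof}

\subsection{The obstruction}

Suppose now that the $v_i$ are the vertices of $\Delta$. Let $R_u\subset k[z_1,\ldots,z_N]$ be spanned by the monomials with exponent in $u+M$. Then $R=R_0$ is the Gorenstein toric ring of the cone over $\Delta$, of dimension $n+1$. The $R_u$ are its reflexive modules of rank one, and $\Hom_R(R_u,R_{u'})=R_{u'-u}$; see \cite[\S2]{T}. A \emph{toric noncommutative crepant resolution} is the endomorphism ring of a nonzero finite sum of the $R_u$, provided that it has finite global dimension and is a maximal Cohen-Macaulay $R$-module.

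\begin{theorem}\label{thm:converse}
The algebra $\Lambda=\End_R(\bigoplus_{u\in P/M}R_u)$ is a toric noncommutative crepant resolution of $R$.
\end{theorem}

\begin{proof}
The $M$-graded $\Lambda$-modules are the contravariant $k[P]$-modules. Write $p_u$ for the projective represented by $u$, and $S_y$ for the simple module at $y=\tau x$. Regard $x*L$ as a complex of chains in $[x,y)$. Form a complex of projectives with $p_y$ in degree $0$, with $p_{\min\alpha}$ in homological degree $\dim\alpha+1$ for each simplex $\alpha$ of $x*L$, and with the simplicial boundary map.

Its value at $u\leq y$ is the augmented chain complex of $(x*L)_{\geq u}$. This is $k$ for $u=y$. It is acyclic for $u\leq x$, being the complex of a cone, and for the remaining $u$ by Lemma \ref{lem:acyclic}. So we have a resolution of $S_y$ of length $n+1$.

Apply $\Hom(-,p_u)$ to it. The result is zero if $u\not\geq x$, and it is the augmented cochain complex of a cone if $u\geq y$. In the remaining cases,
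$$
\Ext^i(S_y,p_u)=H^{i-1}(x*L,\,L_{\not\leq u}).
$$
For $u=x$ this is concentrated in degree $i=n+1$. For $u>x$ it vanishes, because $L_{\not\leq u}$ is acyclic by Lemma \ref{lem:acyclic} and Alexander duality in the sphere $L$.

Grade $\Lambda$ by total degree, so that $\Lambda_0$ is the sum of the simples, one for each element of $P/M$. The global dimension of $\Lambda$ is the projective dimension of $\Lambda_0$, hence finite. We have also shown that $\Ext^i_\Lambda(\Lambda_0,\Lambda)=0$ for $i\leq n$. Since $\Lambda$ is finite over $R$, its local cohomology at the origin is $\colim_m\Ext^i_\Lambda(\Lambda/\Lambda_{\geq m},\Lambda)$, and this vanishes for $i\leq n$. So $\Lambda$ is maximal Cohen-Macaulay.
\end{proof}

\begin{cor}\label{cor:nogo}
Let $k$ be algebraically closed of characteristic zero. There is a $3$-dimensional lattice polytope whose six vertices admit no honeycomb complex with $\Phi$ fully faithful.
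\end{cor}

\begin{proof}
\v{S}penko and Van den Bergh \cite[\S10.1]{SV} show that the ring of invariants of $\GG_m^2$, acting with weights
$$
(3,0),\ (1,1),\ (0,3),\ (-1,0),\ (-3,-3),\ (0,-1),
$$
has no toric noncommutative crepant resolution. It is the Gorenstein toric ring of such a polytope; see also \cite{SV2}. Apply Theorem \ref{thm:converse}.
\end{proof}

\end{document}
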